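# Limit Laws and Averaging for Stochastic Approximation with Arbitrary Ergodic Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algorithms $h_{k+1}=h_k+k^{-\chi}f(h_k,\xi_k)$ with $\chi\in(0,1)$ are studied for an arbitrary stationary ergodic sequence $\{\xi_k\}$. We assume no mixing, martingale or Markov structure, no moment beyond the first, and no boundedness of the iterates. Under standard stability and regularity conditions on $f$, it is shown that $h_n$ converges in probability to the root $h$ for every $\chi$, and that the rescaled error is asymptotically an explicit linear filter of the partial sums of $f(h,\xi_k)$. Under a regularly varying norming, the error has a scaling limit if and only if these sums do. The limit is the Ornstein–Uhlenbeck process driven by their limit, whether Gaussian, stable or fractional. We then determine, in terms of the growth of partial sums alone, the sharp threshold on $\chi$ above which the Polyak–Ruppert average matches the offline estimator. Below the threshold, the average can diverge while the iterate is asymptotically normal.

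## 1. Introduction

Stochastic approximation solves an equation $Ef(h,\xi)=0$ from a stream of data. It underlies adaptive filtering, stochastic gradient descent and temporal-difference learning (see, e.g., [3] and [18]). The algorithm and its Polyak–Ruppert average [23, 25] are
$$h_{k+1}=h_k+\mu_kf(h_k,\xi_k),\qquad \mu_k=k^{-\chi},\qquad \bar h_n=\frac1n\sum_{k=1}^nh_k,\tag{1}$$
where $\chi\in(0,1)$. A constant factor in the gain can be absorbed into $f$. The basic example is the *linear* algorithm $f(x,\xi_k)=b_k-A_kx$. In least-mean-squares regression of $y_{k+1}$ on $x_k$, one has $A_k=x_kx_k^T$ and $b_k=y_{k+1}x_k$.

Real data streams may have heavy tails (HT), long-range dependence (LRD), or both. Kouritzin and Sadeghi [16] treated such data for linear algorithms with symmetric positive semidefinite $A_k$. If the centered partial sums of $A_k$ and $b_k$ grow like $n^M$, they obtain $|h_n-h|=o(n^{-\gamma})$ a.s. for $0\le\gamma<\chi-M$. They also point to the need for a functional theory. Three questions remain. What happens when $\chi\le M$? What are the size and the law of the error? Does averaging still recover the accuracy of the offline estimator?

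The offline estimator, which solves $\sum_{k\le n}f(x,\xi_k)=0$, is the natural benchmark. Its asymptotic theory asks little of the data: ergodicity, an integrable Lipschitz constant, and a limit theorem for
$$S_n=\sum_{k=1}^nf(h,\xi_k).$$
We show that the iterate $h_n$ needs essentially nothing more. Let $-A$ be the mean Jacobian at $h$ and let $N=\lceil n^\chi\rceil$. If $S_{\lfloor Nt\rfloor}/a_N$ converges to a process $Z$ and $E\max_{m\le N}|S_m|=O(a_N)$, then
$$\frac N{a_N}(h_n-h)\Rightarrow\int_{-\infty}^0e^{As}\,dZ(s)\qquad\text{for every }\chi\in(0,1).\tag{2}$$
Thus convergence in probability has no threshold. When $a_N=N^M$, the error has order $n^{-\chi(1-M)}$.

The average does need more. Suppose $S_m$ is $O(m^H)$ in $L^p$, and the centered sums of the Jacobians and Lipschitz constants are $O(m^K)$ in $L^q$. For linear algorithms, we prove that $\bar h_n-h=A^{-1}S_n/n+o_P(n^{H-1})$ when $\chi$ exceeds
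$$\chi_{\rm lin}=\frac{1-H}{2-H-K}\vee\frac1{1+q(1-K)}.\tag{3}$$
For nonlinear algorithms the threshold is
$$\chi_{\rm gen}=\chi_{\rm lin}\vee\frac12\vee\frac1{1+p(1-H)}.\tag{4}$$
None of these four terms can be lowered. When $p=q=2$ and $H=K=\frac12$, this gives the Polyak–Juditsky theorem on the full range $\chi\in(\frac12,1)$ with no assumption on dependence beyond linear growth of variances.

The obstacle to (2) is stability. Ergodicity allows arbitrarily long stretches on which the recursion expands, so neither moment bounds nor almost sure boundedness are available. We therefore cut time into blocks counted *backwards* from $n$ and charge each bad block a penalty. The maximal ergodic inequality shows that, with high probability, the penalties accumulated since any earlier block never outweigh the contraction. This bounds the error directly at its true scale.

Earlier work falls into three groups.

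* **Pathwise transfer.** Ruppert [24] represented the algorithm as a weighted average of dependent noise. Kouritzin [15] and Berger [4] proved almost sure invariance principles for linear algorithms with gains of order $1/k$. Liu, Chen and Zhang [20] extended the Borkar–Meyn stability theorem [8] under a strong law at rate $n^\chi$, the same type of restriction as in [16].
* **Weak dependence.** The weak convergence method [18] identifies limits under mild averaging conditions, but tightness must be assumed or proved separately. Fort [13], Borkar et al. [7] and Lauand and Meyn [19] obtain central limit theorems or mean-square rates for Markovian noise. The last two use a Donsker–Varadhan drift condition, and [19] exhibits the bias of averaging for $\chi\le\frac12$. Averaged linear algorithms with dependent observations are treated in [11] and [14].
* **HT and LRD.** Anantharam and Borkar [1] prove convergence, and Chandak et al. [10] prove moment bounds, when the HT or LRD noise is additive. Blanchet, Mijatović and Yang [6] prove (2) with a stable $Z$ for stochastic gradient descent, assuming i.i.d. data, a bounded Lipschitz constant and a strengthened convexity condition. Blanchet, Glynn and Yang [5] treat the average in that setting.

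We know of no earlier proof of (2) without a structural assumption on dependence, and of no earlier determination of (3) and (4). Unlike [7], [13] and [19], we do not let the law of the data depend on the iterate, and we do not claim convergence of moments.

Several tools are borrowed. Blocks of fixed ODE time and limits at infinity come from the ODE method [8, 16, 20]. Looking backwards along a stationary sequence is classical for random recursions [9]. The summation identity for the average is from [23], and our dyadic estimates follow Móricz [21] and Young [27].

Section 2 states the results, and Section 3 applies them to HT and LRD data. Section 4 gives the examples that prove sharpness. Theorems 1 and 2 are proved in Sections 5 and 6, using four lemmas collected in the Appendix.

## 2. Notation and Theoretical Results

### 2.1 Notation List

$|x|$ is the Euclidean norm, $\|B\|$ the operator norm, and $\|\cdot\|_p$ the $L^p$ norm.

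$C$ and $c$ are positive nonrandom constants that may change from line to line.

$f_k=f(\cdot,\xi_k)$, $\ e_k=h_k-h$, $\ z_k=f_k(h)$.

$g_k(x)=f_k(h+x)-z_k$, $\ \bar g=Eg_1$, $\ G_k=g_k-\bar g$.

$A_k$ is minus the Jacobian of $f_k$ at $h$, $\ A=EA_1$, $\ Y_k=A_k-A$.

$S_0=0$ and $S_k-S_{k-1}=z_k$ for all $k\in\mathbb Z$.

For an integer interval $I=[s,s')$ and a vector or matrix sequence $v$,
$$[v]_I=\max_{s\le k\le s'}\Big|\sum_{j=s}^{k-1}v_j\Big|,\qquad e_I^*=\max_{s\le k\le s'}|e_k|.$$

### 2.2 Main Results

Let $\{\xi_k\}_{k\in\mathbb Z}$ be stationary and ergodic, and let $f$ be measurable with each $f_k$ mapping $\mathbb R^d$ to itself. The recursion (1) is required only for $k\ge k_0$, where $k_0$ is fixed. The values $h_1,\dots,h_{k_0}$ are arbitrary random vectors and may depend on the data. We assume the following.

**(C1)** $|f_k(x)-f_k(x')|\le L_k|x-x'|$, where $L_k=L(\xi_k)$ and $EL_1<\infty$. Also $E|z_1|<\infty$ and $Ez_1=0$.

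**(C2)** Almost surely, $f_1$ is differentiable at $h$ and $\lim_{r\to\infty}f_1(rx)/r$ exists for every $x$.

**(C3)** The flow $\phi_t$ of $\dot x=\bar g(x)$ satisfies $|\phi_t(x)|\le C_0e^{-c_0t}|x|$ for some $C_0,c_0>0$.

Condition (C3) follows from the usual hypotheses of the ODE method (see [19, Section 2.1]). For a linear algorithm, (C1)–(C3) say only that $A_1$ and $b_1$ are integrable, that the eigenvalues of $A$ have positive real parts, and that $h=A^{-1}Eb_1$.

Call a positive sequence $\{a_N\}$ a *norming* if
$$a_N\to\infty,\qquad a_N/N\to0,\qquad E\max_{m\le N}|S_m|=O(a_N).$$
A norming always exists, because the ergodic theorem and uniform integrability give $E\max_{m\le N}|S_m|=o(N)$. With $N=\lceil n^\chi\rceil$, put
$$X_n(t)=\frac N{a_N}\,e_{n+\lfloor Nt\rfloor},\qquad Z_n(t)=\frac{S_{n-1+\lfloor Nt\rfloor}-S_{n-1}}{a_N}.$$
For a process $Z$, define
$$\mathcal UZ(t)=\int_0^\infty Ae^{-As}\{Z(t)-Z(t-s)\}\,ds.\tag{5}$$
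This is $\int_{-\infty}^te^{-A(t-s)}dZ(s)$ after integration by parts.

**Theorem 1.** *Assume (C1)–(C3). Let $\chi\in(0,1)$ and let $\{a_N\}$ be any norming.*

**a)** *For every $T>0$, $\sup_{|t|\le T}|X_n(t)|=O_P(1)$ and*
$$\sup_{|t|\le T}|X_n(t)-\mathcal UZ_n(t)|\to0\quad\text{in probability.}$$
*In particular, $h_n\to h$ in probability.*

**b)** *Suppose $\{a_N\}$ is regularly varying with positive index. Then the finite-dimensional distributions of $X_n$ converge if and only if those of $S_{\lfloor N\cdot\rfloor}/a_N$ converge as $N\to\infty$. If the latter limit is $Z$, the former is $\mathcal UZ$.*

**Remark 1.** An aperiodic positive Harris chain on a Polish space, with any initial law, can be coupled to agree with its stationary version after a finite time. Since $k_0$ and $h_{k_0}$ are arbitrary, our limit laws also hold for such chains.

**Remark 2.** There is a local version. Suppose that (C1) holds only near $h$, that $f_1$ is a.s. differentiable at $h$, and that the eigenvalues of $A$ have positive real parts. For $|x|>r$, replace $g_k(x)$ by $(|x|/r)g_k(rx/|x|)$. For small $r$, the modified algorithm satisfies (C1) with constant $3L_k$, satisfies (C2), and satisfies (C3) by a quadratic Lyapunov function for $A$. Started from $h_{k_0}$, the two algorithms agree on $\{\sup_{k\ge k_0}|e_k|\le r\}$. Letting $k_0\to\infty$ shows that part a) holds on the event $\{h_n\to h\}$.

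For the average we add one condition.

**(C4)** $|g_k(x)+A_kx|\le L_k|x|^2$ for all $x$. Moreover, for some $p,q\in(1,\infty)$, $H\in[\frac12\vee\frac1p,1)$ and $K\in[\frac12\vee\frac1q,1)$,
$$\|S_m\|_p\le Cm^H,\qquad\Big\|\sum_{k=1}^mY_k\Big\|_q+\Big\|\sum_{k=1}^m(L_k-EL_1)\Big\|_q\le Cm^K.$$

Here $L_k$ need not be the smallest Lipschitz constant. Put
$$\delta_1=(1-\chi)H,\qquad\delta_2=\chi(1-K)-(1-\chi)\big((1-H)\vee\tfrac1q\big),$$
$$\delta_3=\chi(1-H)-(1-\chi)\big((1-H)\vee\tfrac1p\big).$$
Let $\delta_0=\delta_1\wedge\delta_2$ for a linear algorithm and $\delta_0=\delta_1\wedge\delta_2\wedge\delta_3$ in general. Then $\delta_0>0$ is equivalent to $\chi>\chi_{\rm lin}$ in the first case and to $\chi>\chi_{\rm gen}$ in the second. Write
$$R_n=\bar h_n-h-A^{-1}S_n/n.$$

**Theorem 2.** *Assume (C1)–(C4) and $\delta_0>0$.*

**a)** *$R_n=O_P(n^{H-1-\delta})$ for every $\delta<\delta_0$.*

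**b)** *$R_n=O(n^{H-1-\delta})$ a.s. for every real $\delta<\delta_0\wedge(1-\chi)(H-\frac1p)$. Moreover, $|\bar h_n-h|=O(n^{H-1+\epsilon})$ a.s. for every $\epsilon>0$.*

Thus any limit law of $S_n/n^H$ passes to the average. When $H>1/p$, so does any law of the iterated logarithm at this scale. The case $p=q=2$, $H=K=\frac12$ reads as follows.

**Corollary 1.** *Assume (C1)–(C3) and the first sentence of (C4). Suppose the partial sums of $z_k$, $A_k$ and $L_k$ have variances $O(m)$. Then, for $\chi\in(\frac12,1)$ and $\epsilon>0$,*
$$R_n=O_P\big(n^{-\chi+\epsilon}+n^{\chi/2-1+\epsilon}\big).$$
*If also $S_n/\sqrt n\Rightarrow N(0,\Gamma)$, then $\sqrt n(\bar h_n-h)\Rightarrow N(0,A^{-1}\Gamma A^{-T})$.*

The thresholds are sharp for every admissible choice of the exponents.

**Theorem 3.** **a)** *Fix $p,q,H,K$ as in (C4). If $\chi<\chi_{\rm lin}$, there is a linear algorithm satisfying (C1)–(C4) for which $n^{1-H}R_n$ does not tend to zero in probability. If $\chi<\chi_{\rm gen}$, there is such an algorithm, possibly nonlinear.*

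**b)** *For every $\chi\in(0,1)$, there is a scalar linear algorithm satisfying (C1)–(C3), with $h=0$, such that $n^{\chi/2}h_n\Rightarrow N(0,\frac12)$ and $|\bar h_n|\to\infty$ in probability.*

Part b) shows that the convergence in Theorem 1 cannot be made almost sure. Part a) concerns the whole class (C4), and particular models may tolerate a smaller $\chi$. We do not decide the boundary values $\chi=1/(1+q(1-K))$ and $\chi=1/(1+p(1-H))$.

## 3. Limit Theorems for Partial Sums

Given (C1)–(C3), Theorem 1 reduces the study of $h_n$ to that of the single sequence $\{z_k\}$. The Jacobians may have any ergodic dependence and any integrable tail. Each of the following cases holds for all $\chi\in(0,1)$.

**Short memory.** Suppose $z_1\in L^2$ and
$$\sum_mm^{-3/2}\|E(S_m\mid\xi_k,\,k\le0)\|_2<\infty.$$
Peligrad and Utev [22] prove that $\|\max_{m\le N}|S_m|\|_2=O(\sqrt N)$ and that $S_{\lfloor N\cdot\rfloor}/\sqrt N$ converges to a Brownian motion. If its covariance is $\Gamma$, then
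$$n^{\chi/2}(h_n-h)\Rightarrow N(0,\Sigma),\qquad A\Sigma+\Sigma A^T=\Gamma.$$
For i.i.d. regression, this needs only that $A$ be positive definite and that $x_1$ and $z_1$ have finite second moments. These are the usual conditions for least squares.

**Heavy tails.** Let $\{z_k\}$ be i.i.d. in the domain of attraction of an $\alpha$-stable law, $1<\alpha<2$, and choose $a_N$ with $NP(|z_1|>a_N)\to1$. Truncation at $a_N$, Doob's inequality and Karamata's theorem show that $\{a_N\}$ is a norming. Hence (2) holds with a stable Lévy process $Z$.

**Long memory.** Let $z_k$ be a centered square-integrable function, of Hermite rank $r$, of a stationary Gaussian sequence with correlations asymptotic to $k^{-D}$, where $0<rD<1$. Put $H=1-rD/2$. Then $\|S_m\|_2\asymp m^H$ and $S_{\lfloor N\cdot\rfloor}/N^H$ converges to a Hermite process of order $r$ [12, 26]. Lemma 4 shows that $N^H$ is a norming. Hence $n^{\chi(1-H)}(h_n-h)$ has the limit (2), with $Z$ a fractional Brownian motion if $r=1$ and a Rosenblatt process if $r=2$.

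**Both.** Let $z_k=\sum_{l\ge1}l^{-\sigma}\zeta_{k-l}$, where the $\zeta_l$ are i.i.d. symmetric $\alpha$-stable and $1/\alpha<\sigma<1$. Put $H=1-\sigma+1/\alpha$. Then $\|S_m\|_p=O(m^H)$ for $p<\alpha$, and $S_{\lfloor N\cdot\rfloor}/N^H$ converges to a linear fractional stable motion [2]. Lemma 4 with $p\in(1/H,\alpha)$ again supplies the norming.

Finally, we return to the regression model of [16].

**Theorem 4.** *Let $\{\Xi_l\}$ be i.i.d. centered random vectors with $\sup_tt^\alpha P(|\Xi_1|^2>t)<\infty$, where $\alpha\in(1,2)$. Let $\|C_l\|\le C(1+|l|)^{-\sigma}$, where $\sigma\in(\frac12,1]$, and let*
$$(x_k^T,y_{k+1})^T=\sum_{l\in\mathbb Z}C_{k-l}\Xi_l.$$
*Consider the least-mean-squares algorithm, assume $A$ is positive definite, and put $M=\frac1\alpha\vee(2-2\sigma)$.*

**a)** *For every $\chi\in(0,1)$ and $\gamma<\chi(1-M)$, $\ |h_n-h|=o_P(n^{-\gamma})$.*

**b)** *Let $\chi>1/(1+\alpha(1-M))$, which includes every $\chi>M$. Then $|\bar h_n-h|=o(n^{-\gamma})$ a.s. for all $\gamma<1-M$. Moreover, $\bar h_n$ differs from the least squares estimator by $o_P(n^{M-1})$.*

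**Proof.** Take $H\in(M,1)$ and $p\in(1/H,\alpha)$. As in [17], split the sum over $k\le m$ of the centered outer products of $(x_k^T,y_{k+1})^T$ into diagonal and off-diagonal parts.

The diagonal part is a sum over $l$ of independent centered terms. Their $L^p$ norms are at most $C\tau_l$, where $\tau_l=\sum_{k=1}^m\|C_{k-l}\|^2$. Since $\tau_l\le C$ and $\sum_l\tau_l\le Cm$, the von Bahr–Esseen inequality bounds its $L^p$ norm by $Cm^{1/p}$.

Off the diagonal, terms belonging to different pairs $\{l,l'\}$ are orthogonal. For small $\epsilon>0$, the second moment is therefore at most
$$C\sum_{k,k'\le m}\Big(\sum_l\|C_{k-l}\|\|C_{k'-l}\|\Big)^2\le C\sum_{k,k'\le m}(1+|k-k'|)^{2-4\sigma+\epsilon}\le Cm^{2H}.$$

Now $z_k$, $A_k$ and $L_k=|x_k|^2$ are linear functions of the outer product. So (C4) holds with $q=p$ and $K=H$, and $N^H$ is a norming by Lemma 4. The least squares estimator equals
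$$h+\Big(\frac1n\sum_{k\le n}A_k\Big)^{-1}\frac{S_n}n=h+A^{-1}\frac{S_n}n+O_P(n^{2H-2}).$$
Apply Theorems 1 and 2 with $H$ near $M$ and $p$ near $\alpha$. Under the condition in b), $\delta_0$ tends to
$$(1-\chi)M\wedge\big(\chi(1-M)-(1-\chi)/\alpha\big)>0.$$
Lastly, $M(1+\alpha(1-M))-1=(1-M)(\alpha M-1)\ge0$, so every $\chi>M$ is covered. $\Box$

## 4. Examples Below the Threshold

The four examples in this section prove Theorem 3, one for each term in (3) and (4). In all of them $k_0=1$, $h_1=h=0$ and $A=I$. The data are stationary functions of i.i.d. sequences and hence ergodic.

### 4.1 Failure through bias

For $D\ge0$, let $c_l(D)\ge0$ be the coefficient of $x^l$ in $(1-x)^{-D}$. With i.i.d. standard normal $\varepsilon_k$, put
$$\zeta_k=\sum_{l\ge0}c_l(H-\tfrac12)\,\varepsilon_{k+1+l},\qquad\omega_k=\sum_{l\ge0}c_l(K-\tfrac12)\,\varepsilon_{k-l}.$$
These fractionally integrated sequences have nonnegative covariances. Their partial sums have variances of exact order $m^{2H}$ and $m^{2K}$. Also,
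$$E\omega_k\zeta_j=c_{k-j-1}(H+K-1)\qquad\text{for }k>j.$$

If $u_1=0$ and $u_{k+1}=(1-\mu_k)u_k+\mu_kv_k$, then $u_k=\sum_{j<k}\pi_{j,k}v_j$, where
$$\pi_{j,k}=\mu_j\prod_{j<i<k}(1-\mu_i)\ge0.$$
For large $k$, $\pi_{j,k}\ge ck^{-\chi}$ whenever $1\le k-j\le k^\chi$. Consequently,
$$Ev_j\ge0\text{ for all }j\text{ and }Ev_j\ge cj^{-\gamma}\text{ for large }j\ \Longrightarrow\ E\bar u_n\ge c'n^{-\gamma}\text{ for large }n.\tag{6}$$

**Example 1** ($\chi\le\frac{1-H}{2-H-K}$). Let $f_k(x)=(\zeta_k-x_1,\ \omega_kx_1-x_2)$ and $L_k=2+\omega_k^2$. Since $0\le\mathrm{Cov}(\omega_j^2,\omega_k^2)\le C\,E\omega_j\omega_k$, and all moments of a Gaussian polynomial of degree two are equivalent, (C4) holds. Next, $E\omega_kh_k^{(1)}\ge0$ for all $k$, and for large $k$,
$$E\omega_kh_k^{(1)}\ge ck^{-\chi}\sum_{l<\lfloor k^\chi\rfloor}c_l(H+K-1)=ck^{-\chi}c_{\lfloor k^\chi\rfloor-1}(H+K)\ge ck^{-\chi(2-H-K)}.$$
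By (6), $E\bar h_n^{(2)}\ge cn^{H-1}$. Now $R_n^{(2)}=\bar h_n^{(2)}$ is a Gaussian polynomial of degree at most two, so its $L^4$ and $L^2$ norms are comparable. The Paley–Zygmund inequality gives $P(|R_n^{(2)}|\ge cn^{H-1})\ge c$.

**Example 2** ($\chi\le\frac12$). Let $f_k(x)=(\zeta_k-x_1,\ (x_1^2\wedge1)-x_2)$ and $L_k=3$. Conditions (C1)–(C4) hold, with (C3) following from $x_1^2\wedge1\le|x_1|$. For large $k$, $h_k^{(1)}$ is centered Gaussian with variance at least $ck^{-2\chi(1-H)}$. Thus $v_k=(h_k^{(1)})^2\wedge1$ satisfies $Ev_k\ge ck^{-2\chi(1-H)}$. Gaussianity also gives $\|v_k\|_2\le CEv_k$ for all $k$.

Since $R_n^{(2)}$ is a nonnegative combination of the $v_k$, we have $\|R_n^{(2)}\|_2\le CER_n^{(2)}$. By (6), $ER_n^{(2)}\ge cn^{H-1}$. The Paley–Zygmund inequality again gives $P(R_n^{(2)}\ge cn^{H-1})\ge c$.

### 4.2 Failure through bursts

Let $(r,D)$ be $(q,K)$ or $(p,H)$, and put $\beta_0=1+r(1-D)\in(1,r]$. Suppose $\chi<1/\beta_0$, and choose $\beta\in(\beta_0,1/\chi)$. Let $\{\ell_j\}_{j\in\mathbb Z}$ be i.i.d. nonnegative integers with $P(\ell_j\ge t)=ct^{-\beta}$ for integers $t\ge1$, where $c$ is chosen so that $E\ell_j=\frac14$. Put
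$$Q_k=\#\{j:\ j\le k<j+\ell_j\},\qquad\text{so that}\quad EQ_k=\tfrac14.$$
This is the infinite-source model of network traffic. Long busy periods of a queue were used in [7] to make second moments diverge.

We have $\sum_{k=1}^mQ_k=\sum_jU_j$, where the variables $U_j=\#([j,j+\ell_j)\cap[1,m])$ are independent. For $s\ge1$,
$$\sum_jEU_j^s\le m\,E[\ell_1(\ell_1\wedge m)^{s-1}]\le m^{1+(s-\beta_0)^+}E\ell_1^{\beta_0}.$$
The exponent of $m$ equals $rD$ when $s=r$. If $r>2$, it is at most $2D$ when $s=2$. The von Bahr–Esseen inequality ($r\le2$) or Rosenthal's inequality ($r>2$) therefore gives
$$\Big\|\sum_{k=1}^m(Q_k-\tfrac14)\Big\|_r\le Cm^D.\tag{7}$$

Choose $\gamma\in(\chi,1/\beta)$, and let $E_n$ be the event that $\ell_j\ge n^\gamma$ for some $j\in[n/4,n/2]$. Since $n^{1-\gamma\beta}\to\infty$, we have $P(E_n)\to1$.

**Example 3** ($\chi<\frac1{1+q(1-K)}$). Take $(r,D)=(q,K)$. Let $A_k=2-4Q_k$ and $L_k=2+4Q_k$, and let $\{b_k\}$ be i.i.d. standard normal and independent of $\{\ell_j\}$. By (7), conditions (C1)–(C4) hold. Theorem 1 gives $n^{\chi/2}h_n\Rightarrow N(0,\frac12)$.

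Given $\{\ell_j\}$, the average $\bar h_n$ is a linear combination of the $b_j$, in which $b_j$ has coefficient
$$\frac{\mu_j}n\sum_{k=j+1}^n\ \prod_{j<i<k}(1-\mu_iA_i).$$
For $j\ge n/4$ and large $n$, all factors are positive, because $A_i\le2$. For the index $j$ supplied by $E_n$, we have $A_i\le-2$ throughout $[j,j+\ell_j)$. Its coefficient is therefore at least
$$n^{-1-\chi}(1+2n^{-\chi})^{n^\gamma-2}\to\infty.$$
The conditional variance of the Gaussian variable $\bar h_n$ diverges, so $|\bar h_n|\to\infty$ in probability. Taking $q=2$ and $K$ near $1$ covers every $\chi$ and proves Theorem 3 b).

**Example 4** ($\chi<\frac1{1+p(1-H)}$). Take $(r,D)=(p,H)$, $L_k=2$ and
$$f_k(x)=4Q_k-1-x+2\cdot1_{\{Q_k>0\}}(x-1)^+.$$
Condition (C3) holds because $P(Q_k>0)\le\frac14$, and (C4) follows from (7). By induction, $h_k\ge-1$ for all $k$. When $Q_k>0$, we have $f_k(x)\ge1+x/2$, and so
$$2+h_{k+1}\ge(1+\mu_k/2)(2+h_k).$$
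On $E_n$, this gives $\max_{k\le n}h_k\ge\exp(cn^{\gamma-\chi})-2$ for large $n$. Hence $\bar h_n\to\infty$ in probability. $\Box$

## 5. The proof of Theorem 1

**Part a)** We may take $T$ to be an integer. Fix an integer $T'>T$, and put $s=n-T'N$ and $I=[s,n+TN)$.

**Step 1:** Bound the error on a window.

We have $N\mu_j\to1$ uniformly on $I$. By stationarity, $E[z]_I=O(a_N)$ and $E\sum_I\mu_jL_j=O(1)$. Proposition 1 below, applied at time $s$, and Lemma 1 ii) give
$$e_I^*=O_P(a_N/N).\tag{8}$$
This is the first assertion.

**Step 2:** Linearize on the window.

For $s\le k\le n+TN$,
$$e_k=e_s+\sum_{j=s}^{k-1}\mu_j\{z_j+\bar g(e_j)+G_j(e_j)\}.\tag{9}$$
The following estimates are uniform in $k$.

* By Lemma 3 and (8), the sum involving $G_j$ is $o_P(a_N/N)$.
* By Lemma 2 ii), (8) and $a_N/N\to0$, the sum involving $\bar g$ equals $-N^{-1}A\sum_{j=s}^{k-1}e_j+o_P(a_N/N)$.
* Write $\mu_j-N^{-1}=(\mu_j-\mu_{n+TN})+(\mu_{n+TN}-N^{-1})$. By Lemma 1 i), replacing $\mu_j$ by $N^{-1}$ in the sum involving $z_j$ costs $o(N^{-1})[z]_I=o_P(a_N/N)$.

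Multiplying (9) by $N/a_N$, we obtain for $t\in[-T',T]$
$$X_n(t)=X_n(-T')-A\int_{-T'}^tX_n(u)\,du+Z_n(t)-Z_n(-T')+r_n(t),\tag{10}$$
where $\sup_t|r_n(t)|\to0$ in probability.

**Step 3:** Forget the start of the window.

Stationarity and the triangle inequality give
$$E|Z_n(t)-Z_n(u)|\le C(1+|t-u|).\tag{11}$$
By Lemma 2 ii), $U_n=\mathcal UZ_n$ therefore satisfies $\sup_{n,t}E|U_n(t)|<\infty$. The path $Z_n$ grows at most linearly, by the ergodic theorem, and
$$Z_n(t)-U_n(t)=\int_{-\infty}^tAe^{-A(t-u)}Z_n(u)\,du$$
has derivative $AU_n(t)$ almost everywhere. Thus
$$U_n(t)-U_n(u)=-A\int_u^tU_n(w)\,dw+Z_n(t)-Z_n(u).\tag{12}$$
Subtract (12) from (10) and solve for $V_n=X_n-U_n$:
$$V_n(t)=e^{-A(t+T')}V_n(-T')+r_n(t)-\int_{-T'}^tAe^{-A(t-u)}r_n(u)\,du.$$
Hence
$$\sup_{|t|\le T}|V_n(t)|\le C_0e^{-c_0(T'-T)}|V_n(-T')|+o_P(1).$$
Proposition 1 and the bound on $E|U_n|$ show that
$$\lim_{x\to\infty}\sup_{T'}\limsup_nP(|V_n(-T')|>x)=0.$$
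Let $n\to\infty$ and then $T'\to\infty$.

**Part b)** The process $Z_n$ has the law of $S_{\lfloor N\cdot\rfloor}/a_N$, and $N=\lceil n^\chi\rceil$ takes every large integer value. By part a), it suffices to compare $Z_n$ with $U_n$. If $H>0$ is the index of regular variation, then
$$\limsup_n\sup_{|t-u|\le\eta}E|Z_n(t)-Z_n(u)|\le C\limsup_N\frac{a_{\lceil N\eta\rceil+1}}{a_N}=C\eta^H.$$
By (12), the same holds for $U_n$ with $C(\eta^H+\eta)$ on the right.

These bounds and (11) show that the integrals in (5) and (12) are approximated in $L^1$ by finite Riemann sums, uniformly in large $n$. Since $Z_n(0)=0$, finite-dimensional convergence passes from $Z_n$ to $U_n$ through (5), and from $U_n$ to $Z_n$ through (12). By Fatou's lemma, a limit $Z$ obeys the same $L^1$ bounds. So $\mathcal UZ$ exists as the $L^1$ limit of its Riemann sums and is the limit of $U_n$. $\Box$

**Proposition 1.** *Assume (C1)–(C3) and let $\{a_N\}$ be a norming. For each $\epsilon>0$ there are $C_\epsilon$ and $n_\epsilon$ such that*
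$$P(|e_n|>C_\epsilon a_N/N)\le\epsilon$$
*for all $n\ge n_\epsilon$ and all integers $N\in[n^\chi/2,2n^\chi]$.*

**Proof.** **Step 1:** Choose blocks backwards from $n$.

Fix an integer $T$ with $C_0e^{-c_0T/2}\le\frac14$. For $\theta\in(0,\frac14]$,
$$E\sum_{j\le2\theta n}\mu_jL_j\le C(\theta n)^{1-\chi}.$$
By Markov's inequality, we can fix $\theta$ so small that, for all $n$,
$$P\Big(\sum_{j\le2\theta n}\mu_jL_j>\frac{n^{1-\chi}}{32T}\Big)\le\frac\epsilon4.\tag{13}$$
Put
$$s_i=n-iTN,\qquad I_i=[s_i,s_{i-1}),\qquad W=\Big\lfloor\frac{(1-\theta)n}{TN}\Big\rfloor,\qquad\kappa=2\theta^{-\chi}.$$
For large $n$, we have $k_0\le\theta n\le s_W\le2\theta n$ and $W\ge n^{1-\chi}/(4T)$. On the blocks $I_1,\dots,I_W$,
$$\frac1{2N}\le\mu_j\le\frac\kappa N.$$
So each of these blocks has total gain in $[T/2,\kappa T]$.

**Step 2:** Contract on good blocks and penalize bad ones.

Let $\Delta$ and $\rho$ be as in Lemma 3. Put $\lambda=TEL_1+1$ and
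$$\Lambda_i=\frac1N\sum_{I_i}L_j,\qquad D_i=\frac{[z]_{I_i}}N+\rho(I_i).$$
Then $ED_i\le Ca_N/N$. For $i\le W$, Lemma 1 ii) gives
$$e^*_{I_i}\le e^{\kappa\Lambda_i}(|e_{s_i}|+\kappa D_i).\tag{14}$$

Call $I_i$ *good* if $\Lambda_i\le\lambda$ and $\Delta(I_i)\le\eta$, where $\eta\in(0,1)$ is still to be chosen. On a good block, apply Lemma 1 iii) with $F=\bar g$ to (9), and use Lemma 3 and (C3). This gives
$$|e_{s_{i-1}}|\le\tfrac14|e_{s_i}|+C\big(\eta\,e^*_{I_i}+D_i+|e_{s_i}|/N\big),$$
with $C$ independent of $\eta$. By (14), we can fix $\eta$ so small that, for large $N$, the right side is at most $\frac12|e_{s_i}|+C_1D_i$ with a constant $C_1\ge\kappa$.

Define the penalty
$$B_i=(1+\kappa\Lambda_i)1_{\{I_i\text{ is not good}\}}.$$
Using (14) on the other blocks, we obtain for every $i\le W$
$$|e_{s_{i-1}}|\le e^{B_i}\big(\tfrac12|e_{s_i}|+C_1D_i\big).\tag{15}$$

**Step 3:** Control all accumulated penalties at once.

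For fixed $n$ and $N$, the variables $B_i$ are defined for all $i\ge1$ and form a stationary sequence. As $N\to\infty$, the mean ergodic theorem gives $\Lambda_1\to TEL_1$ in $L^1$, and Lemma 3 gives $E\Delta(I_1)\to0$. Hence $EB_1\to0$. By the maximal ergodic inequality, which needs only stationarity,
$$P\Big(\sup_{j\ge1}\frac1j\sum_{i=1}^jB_i>\log\frac32\Big)\le\frac{EB_1}{\log(3/2)}\le\frac\epsilon4$$
for large $n$. Off this event, iterating (15) gives
$$|e_n|\le(\tfrac34)^W|e_{s_W}|+2C_1\sum_{i\ge1}(\tfrac34)^iD_i.\tag{16}$$
The series has expectation at most $Ca_N/N$. So the last term exceeds a suitable constant times $a_N/N$ with probability at most $\epsilon/4$.

**Step 4:** Absorb the early iterates.

We have $(\frac34)^W\le\exp(-n^{1-\chi}/(16T))$. Off the event in (13), Lemma 1 ii) on $[k_0,s_W)$ therefore bounds the first term of (16) by
$$\Big(|e_{k_0}|+\sum_{j=1}^n|z_j|\Big)\exp\Big(-\frac{n^{1-\chi}}{32T}\Big).$$
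The first factor is $O_P(n)$. For large $n$, the product therefore exceeds $a_N/N$ with probability at most $\epsilon/4$. $\Box$

## 6. The proof of Theorem 2

Let $n$ run through large powers of two. By Lemma 2 ii), we can fix $T\ge1$ with $\|e^{-At}\|\le\frac14$ for $t\ge T$. Let $N$ now be the power of two with
$$T(2n)^\chi\le N<2T(2n)^\chi,$$
and put $W=n/N$. Thus $N\asymp n^\chi$ and $W\asymp n^{1-\chi}$.

For a power of two $m\le n$, let $\mathcal D_m$ be the partition of $[n,2n)$ into intervals of length $m$. We call the members of $\mathcal D_N$ *windows*. On a window, $\mu_k\le4T/N$ and the total gain lies in $[T,4T]$.

Write $u\lesssim v$ if, almost surely, $u=O(n^\epsilon v)$ for every $\epsilon>0$, uniformly in $m$. By Lemma 4,
$$\Big(\sum_{J\in\mathcal D_m}[z]_J^p\Big)^{1/p}\lesssim\Big(\frac nm\Big)^{1/p}m^H,\qquad\Big(\sum_{J\in\mathcal D_m}[Y]_J^q\Big)^{1/q}\lesssim\Big(\frac nm\Big)^{1/q}m^K.\tag{17}$$
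The second bound also holds with $L-EL_1$ in place of $Y$. Put
$$\beta_n=W^{1/p}N^{H-1},\qquad r_k=g_k(e_k)+A_ke_k.$$
In the linear case $r_k=0$, and all terms below that arise from $r_k$ are to be omitted.

**Step 1:** Contract over every window.

By (17),
$$\max_{I\in\mathcal D_N}\frac{[Y]_I+[L-EL_1]_I}N\lesssim W^{1/q}N^{K-1}\le Cn^{-\delta_2}.\tag{18}$$
Hence, almost surely for large $n$, every window $I=[s,s+N)$ satisfies $\sum_IL_k\le CN$. It follows that $\sum_I\|Y_k\|\le CN$ and, by Lemma 1 ii) and (C4),
$$e_I^*\le C(|e_s|+[z]_I/N),\qquad\sum_I|r_k|\le CN(e_I^*)^2.\tag{19}$$

On $I$, write $e_k=v_k+w_k$, where
$$v_k=e_s+\sum_{j=s}^{k-1}\mu_jg_j(e_j),\qquad w_k=\sum_{j=s}^{k-1}\mu_jz_j.$$
The maximum and the total variation of $v$ are at most $Ce_I^*$, and $|w_k|\le C[z]_I/N$. Summation by parts for $v$ and a direct bound for $w$ give
$$[Yv]_I\le C[Y]_I\,e_I^*,\qquad[Yw]_I\le C[z]_I.\tag{20}$$
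The recursion can be written as
$$e_{k+1}-e_k=\mu_k(z_k-Ae_k-Y_ke_k+r_k).\tag{21}$$
Lemma 1 i) and iii), with $F(x)=-Ax$, now yield
$$|e_{s+N}|\le\tfrac14|e_s|+C\Big(\frac{[z]_I}N+\frac{[Y]_I}Ne_I^*+\frac{|e_s|}N+(e_I^*)^2\Big).$$
In the linear case, (18) and (19) give, for all windows and all large $n$,
$$|e_{s+N}|\le\tfrac12|e_s|+C[z]_I/N.\tag{22}$$

In the general case, $\max_I[z]_I/N\lesssim\beta_n\le Cn^{-\delta_3}\to0$. So there is a nonrandom $r_0>0$ such that, for large $n$, the bound $|e_s|\le r_0$ implies both (22) and $|e_{s+N}|\le r_0$. By Theorem 1, a subsequence of $\{e_{2^i}\}$ tends to zero almost surely. Therefore (22) again holds for all windows and all large $n$, almost surely.

**Step 2:** Bound the window maxima in $\ell^p$.

By (22) and (17), for each $\epsilon>0$ we have almost surely
$$|e_{2n}|\le2^{-W}|e_n|+O(n^\epsilon\beta_n).$$
Since $\beta_{2n}\asymp\beta_n$ and $W\to\infty$, induction gives $|e_n|\lesssim\beta_n$. Now iterate (22), use Minkowski's inequality to sum the geometric weights, and apply (19) and (17):
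$$\Big(\sum_{I\in\mathcal D_N}(e_I^*)^p\Big)^{1/p}\le C|e_n|+\frac CN\Big(\sum_{I\in\mathcal D_N}[z]_I^p\Big)^{1/p}\lesssim\beta_n.\tag{23}$$

**Step 3:** Sum the recursion and estimate each term.

Divide (21) by $\mu_k$ and sum by parts up to an arbitrary time $t$:
$$tAR_t=-t^\chi e_{t+1}+\sum_{k\le t}\big(k^\chi-(k-1)^\chi\big)e_k+\sum_{k\le t}r_k-\sum_{k\le t}Y_ke_k+O(1).\tag{24}$$
The $O(1)$ term accounts for the indices $k<k_0$. We bound the contribution of $[n,2n)$ to each sum.

For the first sum, Hölder's inequality and (23) give
$$Cn^{\chi-1}N\sum_Ie_I^*\lesssim n^{\chi-1}NW^{1-1/p}\beta_n\le Cn^{H-\delta_1}.\tag{25}$$

For the second, (19) and (23) give
$$CN\sum_I(e_I^*)^2\lesssim NW^{(1-2/p)^+}\beta_n^2=n^HW^{(1\vee\frac2p)-H}N^{H-1}\le Cn^{H-\delta_3},\tag{26}$$
where we used $\frac2p-H\le\frac1p$.

For the third, put $\nu=1\vee(\frac1p+\frac1q)$. The restrictions on $H$ and $K$ imply
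$$H+K\ge\nu,\qquad\nu-H\le(1-H)\vee\tfrac1q.$$
By (20), (17), (23) and Hölder's inequality,
$$\sum_I\Big|\sum_{k\in I}Y_kv_k\Big|\lesssim W^{(1-\frac1p-\frac1q)^+}\,W^{1/q}N^K\beta_n=W^\nu N^{H+K-1}.$$

The bound on $Yw$ in (20) is too crude here. For each pair $j<k$ in a window $I$, consider the smallest dyadic interval $J\subset I$ containing both. Then $j$ lies in its left half $J^-$ and $k$ lies in its right half $J^+$. Therefore
$$\sum_{k\in I}Y_kw_k=\sum_J\Big(\sum_{k\in J^+}Y_k\Big)\Big(\sum_{j\in J^-}\mu_jz_j\Big),$$
where $J$ ranges over the dyadic subintervals of $I$ of length at least two. The last factor is at most $C[z]_{J^-}/N$. Group the intervals by the length $m$ of their halves, and use Hölder's inequality and (17):
$$\sum_I\Big|\sum_{k\in I}Y_kw_k\Big|\lesssim\frac1N\sum_{m<N}\Big(\frac nm\Big)^\nu m^{H+K}\lesssim W^\nu N^{H+K-1}.$$
The last step holds because there are $O(\log n)$ dyadic values of $m$ and $H+K\ge\nu$. Altogether,
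$$\sum_I\Big|\sum_{k\in I}Y_ke_k\Big|\lesssim n^HW^{\nu-H}N^{K-1}\le Cn^{H-\delta_2}.\tag{27}$$

**Step 4:** Treat the last window.

Let $t\in[n,2n)$ lie in the window $I(t)$. The term $t^\chi e_{t+1}$ in (24), and the part of $\sum Y_ke_k$ belonging to $I(t)$, are both at most $CNe^*_{I(t)}$. Since $\delta_0<H$, we may sum (25)–(27) over the dyadic ranges up to $n$. For each $\delta<\delta_0$, this gives almost surely
$$t|R_t|\le O(t^{H-\delta})+CNe^*_{I(t)}.$$

By Lemma 4, $N^{H+\epsilon}$ is a norming for small $\epsilon>0$. Theorem 1 a) then gives
$$Ne^*_{I(t)}=O_P(t^{\chi(H+\epsilon)})=O_P(t^{H-\delta_1+\epsilon}),$$
which proves a).

By (23), we also have
$$Ne^*_{I(t)}\lesssim W^{1/p}N^H\le Cn^{H-(1-\chi)(H-1/p)}.$$
This proves the first claim of b). The second follows because (17) with $m=n$ gives $S_t=O(t^{H+\epsilon})$ a.s. $\Box$

## 7. Appendix

The first lemma collects three deterministic bounds.

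**Lemma 1.** *Let $I=[s,s')$ with $s\ge k_0$.*

**i)** *If $\{c_j\}$ is nonnegative and nonincreasing on $I$, then $[cv]_I\le c_s[v]_I$.*

**ii)** *$e_I^*\le(|e_s|+\mu_s[z]_I)\exp\big(\sum_I\mu_jL_j\big)$.*

**iii)** *Let $F$ be $\ell$-Lipschitz with $F(0)=0$ and flow $\psi_t$, and let $\tau=\sum_I\mu_j\le\tau_0$. Suppose*
$$\Big|x_k-x_s-\sum_{j=s}^{k-1}\mu_jF(x_j)\Big|\le r\qquad\text{for }s\le k\le s'.$$
*Then $|x_{s'}-\psi_\tau(x_s)|\le C(r+\mu_s|x_s|)$, where $C$ depends only on $\ell$ and $\tau_0$.*

**Proof.** Part i) is summation by parts. By i),
$$|e_k|\le|e_s|+\mu_s[z]_I+\sum_{j=s}^{k-1}\mu_jL_j|e_j|,$$
so ii) follows from the discrete Gronwall inequality.

For iii), let $y_k$ be the flow from $x_s$ at time $\sum_{j=s}^{k-1}\mu_j$. Then
$$|y_{k+1}-y_k-\mu_kF(y_k)|\le\mu_k^2\ell^2e^{\ell\tau_0}|x_s|.$$
Hence
$$|x_k-y_k|\le r+\mu_s\tau_0\ell^2e^{\ell\tau_0}|x_s|+\ell\sum_{j=s}^{k-1}\mu_j|x_j-y_j|,$$
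and Gronwall's inequality applies again. $\Box$

The next lemma is the only place where the existence of the limits in (C2) is used. Write $\|G\|_*=\sup_{x\ne0}|G(x)|/|x|$.

**Lemma 2.** *Assume (C1)–(C3).*

**i)** *$E\big\|\sum_{k=1}^mG_k\big\|_*=o(m)$.*

**ii)** *$\bar g(x)=-Ax+o(|x|)$ as $x\to0$, and $\|e^{-At}\|\le C_0e^{-c_0t}$.*

**Proof.** For $r>0$ and a unit vector $v$, put $\Psi_k(r,v)=g_k(rv)/r$. This function is bounded by $L_k$ and is $L_k$-Lipschitz in $v$. By (C2), it has limits as $r\to0$ and as $r\to\infty$. It therefore extends to a continuous function on the compact space $[0,\infty]\times S^{d-1}$, with $\Psi_k(0,v)=-A_kv$.

Thus $\{\Psi_k\}$ is a stationary, ergodic, integrable sequence in a separable Banach space. Approximate $\Psi_k$ in $L^1$ by a finitely valued function of $\xi_k$ and apply the scalar mean ergodic theorem. This proves i).

Continuity of $E\Psi_1$ at $r=0$ gives the expansion in ii). By Gronwall's inequality, $\phi_t(rx)/r\to e^{-At}x$ as $r\to0$. The bound on $e^{-At}$ now follows from (C3). $\Box$

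The third lemma averages out the multiplicative noise along the trajectory itself. The trajectory may depend on that noise in any way.

**Lemma 3.** *Assume (C1)–(C3), let $\{a_N\}$ be a norming, and fix an integer $T\ge1$. For $I=[s,s+TN)$ there are nonnegative variables $\Delta(I)$ and $\rho(I)$, given by functions of $(\xi_j)_{j\in I}$ that do not depend on $s$, such that*
$$E\Delta(I)\to0,\qquad E\rho(I)=o(a_N/N)\qquad\text{as }N\to\infty.$$
*Moreover, if $s\ge k_0$, $\kappa\ge1$ and $\mu_s\le\kappa/N$, then*
$$\max_{s\le k\le s+TN}\Big|\sum_{j=s}^{k-1}\mu_jG_j(e_j)\Big|\le\kappa^2\big(\Delta(I)\,e_I^*+\rho(I)\big).$$

**Proof.** Choose integers $m=m_N\to\infty$ with $m^2=o(a_N)$. The function $G_j$ vanishes at $0$ and has Lipschitz constant $L_j'=L_j+EL_1$. Put $L_j''=L_j'1_{\{L_j'>m\}}$.

Cut $[s,k)$ into consecutive pieces $J$ of length $m$, followed by one shorter piece. If $J$ has first point $i$, then for $j\in J$,
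$$|G_j(e_j)-G_j(e_i)|\le2L_j''e_I^*+m\sum_{l\in J}|e_{l+1}-e_l|.$$
Hence
$$\Big|\sum_JG_j(e_j)\Big|\le\Big(\Big\|\sum_JG_j\Big\|_*+2\sum_JL_j''\Big)e_I^*+m^2\sum_J|e_{l+1}-e_l|.$$
The shorter piece contributes at most $(m^2+\sum L_j'')e_I^*$, with the sum taken over that piece. Adding up, we get
$$\Big|\sum_{j=s}^{k-1}G_j(e_j)\Big|\le\Gamma e_I^*+m^2\sum_I|e_{l+1}-e_l|,$$
where
$$\Gamma=\sum_J\Big\|\sum_{j\in J}G_j\Big\|_*+2\sum_IL_j''+m^2$$
and $J$ now ranges over all full pieces of $I$. Also,
$$\sum_I|e_{l+1}-e_l|\le\frac\kappa N\Big(e_I^*\sum_IL_j+\sum_I|z_j|\Big).$$
By Lemma 1 i), the claimed inequality holds with
$$\Delta(I)=\frac\Gamma N+\frac{m^2}{N^2}\sum_IL_j,\qquad\rho(I)=\frac{m^2}{N^2}\sum_I|z_j|.$$
Finally, $E\rho(I)=Tm^2E|z_1|/N=o(a_N/N)$, and by Lemma 2 i),
$$E\Delta(I)\le\frac TmE\Big\|\sum_{j=1}^mG_j\Big\|_*+2TEL_1''+\frac{m^2}N(1+TEL_1)\to0.\qquad\Box$$

The last lemma is the standard dyadic maximal inequality (cf. [21]), in the form we need.

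**Lemma 4.** *Let $\{v_k\}$ be stationary with $\|\sum_{k=1}^mv_k\|_p\le Cm^H$, where $p\ge1$ and $H\ge1/p$.*

**i)** *$\big\|[v]_{[0,n)}\big\|_p$ is $O(n^H\log n)$, and it is $O(n^H)$ if $H>1/p$.*

**ii)** *In the notation of Section 6, $\big(\sum_{J\in\mathcal D_m}[v]_J^p\big)^{1/p}\lesssim(n/m)^{1/p}m^H$.*

**Proof.** Let $m\le n$ be powers of two, and put
$$V_m=\Big(\sum_{J\in\mathcal D_m}\Big|\sum_Jv_k\Big|^p\Big)^{1/p}.$$
Then $\|V_m\|_p\le C(n/m)^{1/p}m^H$. An initial segment of $J\in\mathcal D_m$ is a disjoint union of dyadic intervals, at most one of each length. By Minkowski's inequality,
$$\Big(\sum_{J\in\mathcal D_m}[v]_J^p\Big)^{1/p}\le\sum_{m'\le m}V_{m'},$$
where $m'$ runs over powers of two. The right side has $L^p$ norm at most
$$Cn^{1/p}\sum_{m'\le m}(m')^{H-1/p}.$$
Taking $m=n$ and using stationarity gives i), first for powers of two and then for all $n$ by monotonicity.

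In general, this norm is at most $C(\log n)(n/m)^{1/p}m^H$. Markov's inequality, a union bound over the $O(\log n)$ values of $m$, and the Borel–Cantelli lemma along the powers of two give ii). $\Box$
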